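\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Ico}{\mathcal{I}_{\mathsf{co}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\dst}{\mathsf{dst}}
\newcommand{\rt}{\mathsf{r}}

\title{Regular coinduction, directly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regular interpretation of an inference system collects the judgements that have a proof tree with finitely many distinct subtrees. Dagnino proved that it is the rational fixed point of the inference operator, and also the set of roots of the rational fixed point of an operator on proof trees. We give a direct proof of this theorem, as a cycle of three inclusions. The proof uses no induction and no auxiliary theorem on trees or lattices. We also simplify the proof of his inductive characterization by circular hypotheses, and obtain the extension of both results to corules as a corollary.
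\end{abstract}

\section{Introduction}

Rules applied to cyclic data tend to produce derivations that never end but repeat themselves. For instance, streams of numbers are compared pointwise by the rule
\[
\frac{\mathsf{le}(s,t)}{\mathsf{le}(x:s,\;y:t)}\quad x\le y .
\]
If $s=0:1:s$ and $t=1:t$, the derivation of $\mathsf{le}(s,t)$ alternates forever between $\mathsf{le}(s,t)$ and $\mathsf{le}(1:s,t)$. It has just two distinct subtrees. Reasoning with derivations that have finitely many distinct subtrees is called \emph{regular coinduction}.

Dagnino \cite{Dag21} developed the theory of such reasoning for general inference systems. His main result \cite[Theorem~4.4]{Dag21} states that, for a finitary inference system $\I$,
\[
\Reg(\I)=\rt(\rho T_\I)=\rho F_\I .
\]
Here $\Reg(\I)$ is the set of judgements with a regular derivation, $F_\I$ and $T_\I$ are the one-step operators on judgements and on proof trees, $\rho$ is the rational fixed point, and $\rt$ takes roots. His proof first characterizes the post-fixed points of $T_\I$, and then establishes a universal property of trees with respect to labelled graphs. Altogether it contains five inductions.

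This paper makes the following simplifications.
\begin{itemize}
\item We prove the theorem from the definitions, without either intermediate result. Arranging the inclusions in a cycle removes the first. The second is replaced by one observation: the ways of continuing a walk depend only on its last vertex.
\item We prove the inductive characterization \cite[Theorem~5.2]{Dag21} by looking at the set of all goals in a derivation. Soundness comes from considering the first occurrence of a judgement, so there is no need to merge witnesses that belong to different inference systems.
\end{itemize}

Sections~\ref{s:is} and~\ref{s:rfp} give the definitions, which are those of \cite{Dag21}. Section~\ref{s:main} contains the whole proof of the main theorem. Section~\ref{s:ind} treats circular hypotheses and Section~\ref{s:co} treats corules. Section~\ref{s:rel} says which ingredients come from earlier work, and Section~\ref{s:con} concludes.

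\subsubsection*{Notations}
We write $\wp(A)$ for the set of subsets of $A$, $A^\star$ for the set of finite words over $A$, and $\varepsilon$ for the empty word. Letters are identified with words of length one. The image of a set $Y$ under a function $f$ is written $f(Y)$.

\section{Inference systems and regular proof trees}\label{s:is}

Fix a set $\U$ of \emph{judgements}. An \emph{inference system} $\I$ is a set of \emph{rules} $(P,j)$, with premises $P\subseteq\U$ and conclusion $j\in\U$ \cite{Acz77}. It is \emph{finitary} if every such $P$ is finite. Its \emph{inference operator} is the monotone map
\[
F_\I(X)=\{\,j\mid (P,j)\in\I\text{ for some }P\subseteq X\,\}\qquad(X\subseteq\U).
\]
A set $X$ is \emph{closed} if $F_\I(X)\subseteq X$, and \emph{consistent} if $X\subseteq F_\I(X)$.

A \emph{tree} is a pair $\tau=(j,L)$, where $j=\rt(\tau)\in\U$ is the \emph{root} and $L\subseteq\U^\star$ is a non-empty prefix-closed set of \emph{nodes}. The \emph{label} $\tau(\alpha)$ of a node $\alpha$ is the last letter of $j\alpha$, and the \emph{subtree} at $\alpha$ is
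\[
\tau|_\alpha=\bigl(\tau(\alpha),\ \{\beta\mid\alpha\beta\in L\}\bigr).
\]
We let $\Sub(\tau)$ be the set of all subtrees, and $\dst(\tau)$ the set of \emph{direct} subtrees, those at nodes of length one. Thus $\rt(\dst(\tau))$ is just the set of nodes of length one. We have $\tau|_\varepsilon=\tau$ and, since concatenation is associative,
\begin{equation}\label{e:assoc}
(\tau|_\alpha)|_\beta=\tau|_{\alpha\beta}\qquad(\alpha\beta\in L).
\end{equation}

\begin{defi}
A tree $\tau$ is a \emph{proof tree} in $\I$, or a \emph{derivation} of its root, if
\[
\bigl(\rt(\dst(\sigma)),\,\rt(\sigma)\bigr)\in\I\qquad\text{for every }\sigma\in\Sub(\tau).
\]
It is \emph{regular} if $\Sub(\tau)$ is finite. The \emph{regular interpretation} $\Reg(\I)$ is the set of roots of regular proof trees in $\I$.
\end{defi}

Let $\PT_\I$ be the set of all proof trees in $\I$. The \emph{tree inference operator} is
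\[
T_\I(Y)=\{\,\tau\in\PT_\I\mid\dst(\tau)\subseteq Y\,\}\qquad(Y\subseteq\PT_\I).
\]
The definition in \cite{Dag21} also asks that $(\rt(\dst(\tau)),\rt(\tau))\in\I$. Every proof tree satisfies this, so the operator is the same.

\section{Rational fixed points}\label{s:rfp}

The rational fixed point of an operator is the join of its compact post-fixed points \cite{AMV06,Dag21}. Both of our operators act on power-sets, whose compact elements are the finite sets, so the definition reads as follows.

\begin{defi}
For $G\colon\wp(A)\to\wp(A)$, put
\[
\rho G=\bigcup\{\,X\subseteq A\mid X\text{ is finite and }X\subseteq G(X)\,\}.
\]
\end{defi}

The next known fact justifies the name. It is not used in any later proof.

\begin{prop}\label{p:fix}
If $\I$ is finitary, then $\rho F_\I$ is a fixed point of $F_\I$, and $\rho T_\I$ is a fixed point of $T_\I$.
\end{prop}
\begin{proof}
A union of consistent sets is consistent, so $\rho F_\I\subseteq F_\I(\rho F_\I)$. Conversely, let $(P,j)\in\I$ with $P\subseteq\rho F_\I$. Each $p\in P$ lies in a finite consistent set $X_p$. Then $\{j\}\cup\bigcup_{p\in P}X_p$ is finite and consistent, so $j\in\rho F_\I$.

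The second claim is an instance of the first, because $T_\I$ is the inference operator of the finitary system $\{(\dst(\tau),\tau)\mid\tau\in\PT_\I\}$ on the set $\PT_\I$.
\end{proof}

\section{Fixed point semantics}\label{s:main}

We now prove the main theorem. The equalities hold even when $\I$ is not finitary.

\begin{thm}\label{t:main}
For every inference system $\I$,
\[
\Reg(\I)=\rt(\rho T_\I)=\rho F_\I .
\]
\end{thm}
\begin{proof}
We prove three inclusions.

\medskip\noindent
\textbf{(a)} $\Reg(\I)\subseteq\rt(\rho T_\I)$.
Let $\tau$ be a regular proof tree and $Y=\Sub(\tau)$, a finite set containing $\tau$. By \eqref{e:assoc}, subtrees of members of $Y$ are again in $Y$. Hence every member of $Y$ is a proof tree whose direct subtrees are in $Y$, that is, $Y\subseteq T_\I(Y)$. So $\tau\in\rho T_\I$.

\medskip\noindent
\textbf{(b)} $\rt(\rho T_\I)\subseteq\rho F_\I$.
Let $Y\subseteq T_\I(Y)$ be finite. For each $\sigma\in Y$, the pair $(\rt(\dst(\sigma)),\rt(\sigma))$ is a rule of $\I$ with premises in $\rt(Y)$. Hence the finite set $\rt(Y)$ is consistent, and so $\rt(Y)\subseteq\rho F_\I$.

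\medskip\noindent
\textbf{(c)} $\rho F_\I\subseteq\Reg(\I)$.
Let $X$ be finite and consistent. For each $x\in X$ fix a rule $(P_x,x)\in\I$ with $P_x\subseteq X$. Call a non-empty word $x_0\cdots x_n$ over $X$ a \emph{walk} if $x_{i+1}\in P_{x_i}$ for all $i<n$. For $x\in X$ put
\[
\tau_x=\bigl(x,\ \{\alpha\mid x\alpha\text{ is a walk}\}\bigr).
\]
This is a tree, since $x$ is a walk and non-empty prefixes of walks are walks.

Let $\alpha$ be a node of $\tau_x$, and let $y\in X$ be the last letter of the walk $x\alpha$. Being a walk is a condition on adjacent letters only, so $x\alpha\beta$ is a walk if and only if $y\beta$ is. This says exactly that
\begin{equation}\label{e:key}
\tau_x|_\alpha=\tau_y .
\end{equation}
Thus every subtree of $\tau_x$ is one of the finitely many trees $\tau_y$ with $y\in X$, and $\tau_x$ is regular. The nodes of length one of $\tau_y$ are the elements of $P_y$, so
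\[
\bigl(\rt(\dst(\tau_y)),\,\rt(\tau_y)\bigr)=(P_y,y)\in\I .
\]
Hence $\tau_x$ is also a proof tree, and $x\in\Reg(\I)$.
\end{proof}

Inclusion (c) is the \emph{regular coinduction principle} of \cite{Dag21}: to derive a judgement regularly, it suffices to place it in a finite consistent set.

\begin{rem}
Fixing one rule for each judgement matters, because a proof tree with finitely many labels need not be regular. With the four rules $(\{x\},y)$ for $x,y\in\{a,b\}$, every infinite word over $\{a,b\}$ describes a proof tree with one branch, and this tree is regular only if the word is ultimately periodic. However, the labels of any proof tree form a consistent set. So, by the proof of (c), a proof tree with $n$ distinct labels can always be replaced by one with the same root and at most $n$ distinct subtrees.
\end{rem}

\section{The inductive characterization}\label{s:ind}

From now on $\I$ is finitary. Consider judgements $H\rhd j$, where $H\subseteq\U$ is a finite set of \emph{circular hypotheses} and $j\in\U$ is the \emph{goal}. The system $\I^{\circlearrowleft}$ of \cite{Dag21} has the rules
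\[
(\textsc{hp})\ \frac{}{H\rhd j}\ \ j\in H
\qquad\qquad
(\textsc{unfold})\ \frac{\{\,H\cup\{j\}\rhd p\mid p\in P\,\}}{H\rhd j}\ \ (P,j)\in\I .
\]
Let $\I\oplus H$ be $\I$ extended by the axioms $(\emptyset,h)$ for $h\in H$.

\begin{thm}\label{t:ind}
The judgement $H\rhd j$ has a finite derivation in $\I^{\circlearrowleft}$ if and only if $j\in\Reg(\I\oplus H)$. In particular, $\emptyset\rhd j$ has one if and only if $j\in\Reg(\I)$.
\end{thm}

We have $F_{\I\oplus H}(X)=F_\I(X)\cup H$. So, by Theorem~\ref{t:main}, $j\in\Reg(\I\oplus H)$ if and only if $j$ lies in a finite set $X$ with $X\setminus H\subseteq F_\I(X)$. The two directions of Theorem~\ref{t:ind} therefore follow from the next two lemmas.

\begin{lem}\label{l:sound}
The set $X$ of all goals in a finite derivation of $H\rhd j$ satisfies $X\setminus H\subseteq F_\I(X)$.
\end{lem}
\begin{proof}
Let $k\in X\setminus H$. Among the nodes where $k$ occurs, as the goal or as a hypothesis, take one of least depth. At that node $k$ is not a hypothesis: the hypotheses of the root are $H$, and each hypothesis of any other node already occurs in its parent. So $k$ is the goal, and the rule applied cannot be (\textsc{hp}). It is therefore (\textsc{unfold}), for some $(P,k)\in\I$. The elements of $P$ are the goals of the children, so $P\subseteq X$.
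\end{proof}

\begin{lem}\label{l:complete}
Let $X$ and $H$ be finite, with $X\setminus H\subseteq F_\I(X)$. For every $j\in X$, there is a finite derivation of $H\rhd j$ with all goals in $X$.
\end{lem}
\begin{proof}
We fix $X$ and use induction on $|X\setminus H|$. If $j\in H$, apply (\textsc{hp}). Otherwise there is $(P,j)\in\I$ with $P\subseteq X$. Since $X\setminus(H\cup\{j\})$ is a proper subset of $X\setminus H$, the induction hypothesis gives such a derivation of $H\cup\{j\}\rhd p$ for each $p\in P$. Apply (\textsc{unfold}).
\end{proof}

\section{Regular coinduction with corules}\label{s:co}

Let $\Ico$ be a second inference system on $\U$, whose elements are called \emph{corules} \cite{Dag19,Dag21}, and let $B$ be the least set closed under $\I\cup\Ico$. Write $\I_{|B}$ for the set of rules of $\I$ with conclusion in $B$. The regular interpretation of the pair $(\I,\Ico)$ is defined as $\Reg(\I_{|B})$. The following corollary gives both its fixed point and its inductive characterization from \cite[Section~7]{Dag21}.

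\begin{cor}
For $j\in\U$, the following are equivalent:
\begin{enumerate}
\item $j\in\Reg(\I_{|B})$;
\item $j$ belongs to a finite set $X$ with $X\subseteq F_\I(X)\cap B$;
\item $\emptyset\rhd j$ has a finite derivation in $\I^{\circlearrowleft}$ in which \textup{(\textsc{hp})} is applied only to goals in $B$.
\end{enumerate}
\end{cor}
\begin{proof}
Since $F_{\I_{|B}}(X)=F_\I(X)\cap B$, items 1 and 2 are equivalent by Theorem~\ref{t:main}. Item 2 implies item 3 by Lemma~\ref{l:complete} with $H=\emptyset$.

Given a derivation as in item 3, let $X$ be its set of goals. Then $X$ is finite, $j\in X$, and $X\subseteq F_\I(X)$ by Lemma~\ref{l:sound}. Moreover $X\subseteq B$, by induction on the derivation: the case (\textsc{hp}) holds by assumption, and the case (\textsc{unfold}) holds because $B$ is closed under $\I$.
\end{proof}

\section{Related work}\label{s:rel}

The theorems above are due to Dagnino \cite{Dag21}, and we know of no earlier proofs simpler than his. Inclusions (a) and (b) are the easy steps of his argument, and the trees $\tau_x$ are the ones his construction produces. Proposition~\ref{p:fix} follows, for power-sets, the proof of his Theorem~3.2, which he derives from work of Ad\'amek, Milius and Velebil \cite{AMV06}. Our proofs differ from his in three places.
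\begin{itemize}
\item He proves $\Reg(\I)=\rt(\rho T_\I)$ separately, by showing that $\rho T_\I$ consists exactly of the regular proof trees. This needs an inductive description of the post-fixed points of $T_\I$ (his Lemmas~4.5 and~4.6). The theorem only concerns roots, and for roots the missing inclusion follows from (b) and (c).
\item He builds trees level by level, as the unique map commuting with a graph structure (his Theorem~4.7). Prefix closure, uniqueness and regularity each take an induction, and a further one shows that the result is a proof tree. With nodes defined by a condition on adjacent letters, prefix closure is immediate, and \eqref{e:key} gives both regularity and the proof tree condition. Uniqueness is not needed.
\item His soundness proof for circular hypotheses (Lemma~5.3) is a rule induction in which the inference system changes at each step. It uses the fixed point theorem to extract witnesses for the premises, merges them, and discharges a hypothesis. Our Lemma~\ref{l:sound} reads one witness off the whole derivation. Our Lemma~\ref{l:complete} keeps the measure of his Proposition~5.4, but needs no auxiliary tree-building functions.
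\end{itemize}

Choosing one rule for each element of a consistent set is the standard way to relate greatest fixed points to infinite derivations. It appears in Leroy and Grall \cite[Theorem~1]{LG09}, who obtain the trees by citing a solution theorem for guarded recursive equations. That regular trees are the solutions of finite systems of this kind, or the unfoldings of finite graphs, is classical \cite{Cou83}. We do not invoke these results. Identity \eqref{e:key} is an instance of a familiar property of local languages, namely that the continuations of a non-empty prefix are determined by its last letter; see \cite{BP96} for these languages.

Circular hypotheses were used earlier for recursive types \cite{BH98,GLP00} and in coinductive logic programming \cite{SMBG06}. The idea that the assumptions gathered by a successful search form a consistent set underlies the membership algorithms of Gapeyev, Levin and Pierce \cite{GLP00}, which are stated for invertible operators. In the terminology of cyclic proofs \cite{Bro05}, Lemma~\ref{l:sound} expresses that each bud has a companion at which a proper rule is applied. Cyclic proof systems normally add a condition on infinite branches (see \cite{GO26} for a recent abstract account), and our results do not address such conditions.

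\section{Conclusion}\label{s:con}

A regular proof tree, a finite post-fixed set of proof trees, and a finite derivation of $\emptyset\rhd j$ each yield a finite consistent set, by collecting the judgements they contain. Conversely, once a rule is fixed for each element of a finite consistent set, its walks form regular proof trees. Together with the counting argument of Lemma~\ref{l:complete}, these observations give the fixed point semantics and the inductive characterization of regular coinduction, with or without corules.

\end{document}
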